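\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\p}[1]{{\mathbb{P}^{#1}}}
\newcommand{\lra}{\longrightarrow}

\title[Rank two aCM bundles: a short proof]{A short proof of the classification of rank two aCM bundles on $\mathbb{P}^1\times\mathbb{P}^1\times\mathbb{P}^1$}
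\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Casnati, Faenzi and Malaspina classified the indecomposable bundles of rank $2$ without intermediate cohomology on the Segre threefold $\p1\times\p1\times\p1\subseteq\p7$. We give a short proof of their classification. Twist such a bundle so that its first sections appear in degree $0$. If its dual also has a section, then duality on a zero locus shows that this locus is a line. If not, then the bundle or a twist of its dual has a two--term resolution by sums of invertible sheaves. The left term has rank at most $2$, and the possible Chern classes follow.
\end{abstract}

\maketitle

\section{Introduction}
We work over an algebraically closed field $k$ of characteristic $0$. By Horrocks' theorem, the only vector bundles on $\p N$ without intermediate cohomology are the sums of invertible sheaves (see \cite{OSS}). A smooth variety $F\subseteq\p N$ with hyperplane class $h$ usually carries many more. A bundle $\cE$ on $F$ is called \emph{arithmetically Cohen--Macaulay} (aCM) if $H^i\big(F,\cE(th)\big)=0$ for $0<i<\dim(F)$ and all $t\in\bZ$. It is \emph{initialized} if $h^0\big(F,\cE\big)\ne0$ and $h^0\big(F,\cE(-h)\big)=0$, which can always be arranged by a twist. It is \emph{Ulrich} if it is initialized and aCM, and $h^0\big(F,\cE\big)=\rk(\cE)\deg(F)$.

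Del Pezzo threefolds are among the few varieties whose aCM bundles of rank $2$ are known. Arrondo and Costa settled the degrees $3$, $4$, $5$, where the Picard number is $1$, in \cite{AC}. Picard number $2$ is treated in \cite{CFM3} and \cite{CFiM}. The one del Pezzo threefold with Picard number $3$ is $F:=\p1\times\p1\times\p1\subseteq\p7$. The classification on it is due to Casnati, Faenzi and Malaspina \cite{CFM}, who described the moduli spaces in \cite{CFM2}. The purpose of this paper is to prove the two main theorems of \cite{CFM} by a much shorter argument.

Some notation is needed to state them. Let $\pi_i\colon F\to\p1$ be the projections and $\cO_F(h_i):=\pi_i^*\cO_{\p1}(1)$, so that $h=h_1+h_2+h_3$. We record the Chern classes of a bundle $\cE$ of rank $2$ by the triples $\alpha$ and $\beta$ defined by
$$
c_1=\alpha_1h_1+\alpha_2h_2+\alpha_3h_3,\qquad c_2=\beta_1h_2h_3+\beta_2h_1h_3+\beta_3h_1h_2 .
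$$
The \emph{multidegree} of a curve $C\subseteq F$ is $(h_1C,h_2C,h_3C)$. The words ``up to permutations'' refer to the three factors of $F$.

\begin{thmA}[\cite{CFM}]
Let $\cE$ be an indecomposable initialized aCM bundle of rank $2$ on $F$. Then:
\begin{enumerate}
\item a general section of $\cE$ vanishes on a non--empty scheme of pure codimension $2$;
\item up to permutations, $\alpha$ is $(0,0,0)$, $(0,0,1)$, $(1,2,2)$, $(2,2,2)$ or $(1,2,3)$;
\item in the last two cases $\cE$ is Ulrich.
\end{enumerate}
\end{thmA}

Section \ref{sFacts} collects standard material, and Theorem A is proved in Sections \ref{sLower}, \ref{sResolution} and \ref{sA}. Sections \ref{sLines} and \ref{sUlrich} deal with existence and with the curves that arise, and lead to the second theorem.

\begin{thmB}[\cite{CFM}]
Up to permutations, the Chern classes of the indecomposable initialized aCM bundles of rank $2$ on $F$ are exactly those in the following table.
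$$
\begin{array}{|c|c|l|}\hline
\alpha&\beta&\text{zero locus of a general section}\\ \hline
(0,0,0)&(1,0,0)&\text{line}\\
(0,0,1)&(1,0,0)&\text{line}\\
(1,2,2)&(2,2,1)&\text{rational normal curve of degree $5$}\\
(2,2,2)&(2,2,4),\ (2,3,3)&\text{elliptic normal curve of degree $8$}\\
(1,2,3)&(4,1,2),\ (3,3,1)&\text{rational normal curve of degree $7$}\\ \hline
\end{array}
$$
Conversely, the following assertions hold up to permutations.
\begin{enumerate}
\item Every line on $F$ is the zero locus of a section of such a bundle with $\alpha=(0,0,0)$, and also of one with $\alpha=(0,0,1)$.
\item Every elliptic normal curve of degree $8$ on $F$ is the zero locus of a section of a unique Ulrich bundle of rank $2$ with $\alpha=(2,2,2)$. This bundle decomposes exactly when the curve is the complete intersection of divisors in $\vert2h_1+h_3\vert$ and $\vert2h_2+h_3\vert$.
\item Every rational normal curve of degree $7$ on $F$ whose multidegree is not a permutation of $(3,2,2)$ is the zero locus of a section of a unique Ulrich bundle of rank $2$ with $\alpha=(1,2,3)$. This bundle decomposes exactly when the curve is the complete intersection of divisors in $\vert h_1+2h_3\vert$ and $\vert2h_2+h_3\vert$.
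\end{enumerate}
\end{thmB}

We have stated Theorem B in the detailed form of Theorems 6.1, 6.7, 7.3 and 8.1 of \cite{CFM}. The summary in the introduction of that paper leaves out $\beta$ and the provisos in (2) and (3); Remark \ref{r322} recalls why multidegree $(3,2,2)$ must be excluded. The quintic is allowed to be reducible in \cite{CFM}, while the proof below shows that it is smooth and connected.

In \cite{CFM} the class $c_1$ is bounded by means of hyperplane sections and the Riemann--Roch theorem on $F$. Divisorial components of the zero locus are then ruled out by inspecting $53$ numerical cases, and $11$ further cases are examined to find the intermediate values of $c_1$. The existence and converse statements use deformations of curves on a del Pezzo surface and the classification of surfaces of minimal degree.

None of these steps is needed here, and no result of \cite{CFM} is assumed. We only ask whether $\cE^\vee$ has a section. If it does, one inequality shows that $c_1=0$ and that the zero locus is a line. If it does not, Beilinson's spectral sequence \cite{Be} has just two columns, and it presents $\cE$ or $\cE^\vee(h)$ as the cokernel of an injective map
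$$
\bigoplus_i\cO_F(h_i)^{\oplus a_i}\lra\bigoplus_i\cO_F(h-h_i)^{\oplus b_i}.
$$
This cokernel is globally generated, and the aCM condition forces $a_1+a_2+a_3\le2$.

The ingredients have precedents. The closest model for the plan is Faenzi's paper \cite{Fa} on the del Pezzo threefold of degree $5$. It recovers the list of Arrondo and Costa from resolutions by exceptional bundles, after excluding unstable bundles through the dualizing sheaf of a zero locus (Lemma 6.7 there). On $F$, the above resolution is known for bundles which are assumed to be Ulrich. It is the charge $2$ case of the first instanton monad of Antonelli and Malaspina \cite{AM}, and a special case of Malaspina's resolutions on Segre--Veronese varieties \cite{Mal}. The weaker hypothesis that we use says that $\cE(-h)$ lies in the orthogonal of $\cO_F$ and $\cO_F(h)$, the category used by Kuznetsov \cite{Ku} in Picard number $1$. The splitting in Proposition \ref{pResolution} is an instance of the familiar fact that a complex over a hereditary algebra splits in the derived category. Finally, the connectedness argument in Lemma \ref{lCurves}, the bounds in Lemma \ref{lMultidegree} and the two extensions in Proposition \ref{pExistence} follow \cite{CFM}.

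\section{Some facts on bundles and curves on $F$}\label{sFacts}
From now on $F=\p1\times\p1\times\p1$, and we omit $F$ from the notation for cohomology. A sheaf is \emph{acyclic} if all its cohomology groups vanish, $H^0$ included. We denote by $x_0,x_1$, by $y_0,y_1$ and by $z_0,z_1$ bases of the spaces of sections of $\cO_F(h_1)$, $\cO_F(h_2)$ and $\cO_F(h_3)$ respectively.

Let $D=\delta_1h_1+\delta_2h_2+\delta_3h_3$. We will freely use the following consequences of K\"unneth's formula.
\begin{itemize}
\item $\cO_F(D)$ is acyclic if and only if some $\delta_i$ equals $-1$.
\item $\cO_F(D)$ has no higher cohomology if $\delta_i\ge-1$ for all $i$.
\item $\cO_F(D)$ is aCM if the $\delta_i$, listed in increasing order, grow by at most $1$ at each step.
\end{itemize}
Since $\omega_F\cong\cO_F(-2h)$, Serre duality reads $h^i\big(\cE(th)\big)=h^{3-i}\big(\cE^\vee(-(t+2)h)\big)$. In particular the dual of an aCM bundle is aCM. The next criterion is due to Eisenbud and Schreyer \cite{ES}.

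\begin{lemma}\label{lUlrich}
Let $\cE$ be a bundle of rank $2$ on $F$ such that $\cE(-h)$, $\cE(-2h)$ and $\cE(-3h)$ are acyclic. Then $\cE$ is Ulrich. If $\cO_F(D)$ is a direct summand of $\cE$, then the coefficients of $D$ are $0,1,2$ in some order.
\end{lemma}
\begin{proof}
Both $\cE$ and $\cE^\vee(2h)$ are $0$--regular in the sense of Castelnuovo and Mumford. Hence $H^i\big(\cE(th)\big)=0$ when $i\ge1$ and $t\ge-i$, and by duality when $i\le2$ and $t\le-i-1$. Thus $\cE$ is aCM and $h^0(\cE)=\chi(\cE)$. The polynomial $\chi\big(\cE(th)\big)$ has leading term $2t^3$ and roots $-1,-2,-3$, so $\chi(\cE)=12=2\deg(F)$. The last assertion holds because $\cO_F(D-th)$ is acyclic for $t=1,2,3$.
\end{proof}

Let $\cE$ have rank $2$, so that $\cE^\vee\cong\cE(-c_1)$. Suppose that the zero scheme $C$ of a section $s$ has pure codimension $2$. Then $C$ is a locally complete intersection curve of multidegree $\beta$, adjunction gives $\omega_C\cong\cO_C(c_1-2h)$, and we have the Koszul sequences
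\begin{gather}
0\lra\cO_F\overset{s}\lra\cE\lra\cI_C(c_1)\lra0,\label{seqKoszul}\\
0\lra\cO_F(-c_1)\lra\cE^\vee\overset{s^\vee}\lra\cI_C\lra0.\label{seqDual}
\end{gather}
In the opposite direction we use the following case of the Hartshorne--Serre correspondence (see \cite{Ar}). It is needed only in Section \ref{sUlrich}.

\begin{theorem}\label{tSerre}
Let $C\subseteq F$ be a smooth connected curve. Let $c$ be a divisor class such that $\omega_C\cong\cO_C(c-2h)$ and $H^1\big(\cO_F(-c)\big)=H^2\big(\cO_F(-c)\big)=0$. Then, up to isomorphism, there is exactly one bundle of rank $2$ with $c_1=c$ having a section whose zero scheme is $C$.
\end{theorem}

\section{The lower extremal case}\label{sLower}
In this section we treat the bundles whose dual has a section.

\begin{proposition}\label{pLower}
Let $\cE$ be an indecomposable aCM bundle of rank $2$ on $F$ with $h^0(\cE)\ne0$ and $h^0(\cE^\vee)\ne0$. Then $c_1=0$, and the zero scheme of every non--zero section of $\cE$ is a line.
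\end{proposition}
\begin{proof}
Let $s\ne0$ be a section of $\cE$ and let $D\ge0$ be the divisorial part of its zero scheme. The zero scheme $C$ of the induced section of $\cE(-D)$ is empty or of pure codimension $2$. Setting $D':=D-c_1$, we obtain exact sequences
\begin{gather*}
0\lra\cO_F(D)\lra\cE\lra\cI_C(-D')\lra0,\\
0\lra\cO_F(D')\lra\cE^\vee\overset{s^\vee}\lra\cI_C(-D)\lra0.
\end{gather*}
Let $\tau\ne0$ be a section of $\cE^\vee$. The constant $s^\vee(\tau)=\tau(s)$ is zero, since otherwise $\cO_F$ would be a direct summand of $\cE$. So $\tau$ is a section of $\cO_F(D')$, and the class $D'$ is effective too. It follows that $C\ne\emptyset$, for otherwise the first sequence would split, as $H^1\big(\cO_F(D+D')\big)=0$.

We have $H^1(\cE)=H^1(\cE^\vee)=0$ and $H^2\big(\cO_F(D)\big)=H^2\big(\cO_F(D')\big)=0$. The two sequences therefore give $H^1\big(\cI_C(-D)\big)=H^1\big(\cI_C(-D')\big)=0$. Hence
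$$
\chi\big(\cO_C(-D)\big)\le h^0\big(\cO_C(-D)\big)\le h^0\big(\cO_F(-D)\big),
$$
and likewise for $D'$. Adjunction for $\cE(-D)$ yields $\omega_C\cong\cO_C(-2h-D-D')$, so by duality on $C$
$$
\chi\big(\cO_C(-D)\big)=-\chi\big(\cO_C(-D'-2h)\big)=2\deg(C)-\chi\big(\cO_C(-D')\big).
$$
Together these relations give
$$
2\le2\deg(C)\le h^0\big(\cO_F(-D)\big)+h^0\big(\cO_F(-D')\big).
$$
As $D$ and $D'$ are effective, this forces $D=D'=0$ and $\deg(C)=1$. Thus $c_1=0$. The curve $C$ has no embedded points, so it is a line.
\end{proof}

\section{A resolution by invertible sheaves}\label{sResolution}
In this section we study exact sequences of the form
\begin{equation}\label{seqRes}
0\lra\bigoplus_{i=1}^3\cO_F(h_i)^{\oplus a_i}\overset{\varphi}\lra\bigoplus_{i=1}^3\cO_F(h-h_i)^{\oplus b_i}\lra\cE\lra0.
\end{equation}

\begin{proposition}\label{pResolution}
Let $\cE$ be an indecomposable bundle on $F$ such that $\cE(-h)$ and $\cE(-2h)$ are acyclic. Then either $\cE$ or $\cE^\vee(h)$ has a resolution of the form \eqref{seqRes}.
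\end{proposition}
\begin{proof}
For $I\subseteq\{1,2,3\}$ put $h_I:=\sum_{i\in I}h_i$. The diagonal of $F\times F$ is the zero scheme of a regular section of $\bigoplus_i\cO_F(h_i)\boxtimes\cO_F(h_i)$. Its Koszul resolution has the term $\bigoplus_{\vert I\vert=p}\cO_F(-h_I)\boxtimes\cO_F(-h_I)$ in degree $-p$. Tensor it with $\cE(-h)\boxtimes\cO_F(h)$ and push forward to the second factor. The result is Beilinson's spectral sequence
$$
E_1^{-p,q}=\bigoplus_{\vert I\vert=p}H^q\big(\cE(-h-h_I)\big)\otimes\cO_F(h-h_I),
$$
which converges to $\cE$ in total degree $0$ and to $0$ in the other degrees.

The columns $p=0$ and $p=3$ vanish by hypothesis. So the only differentials are maps $\varphi_q\colon\cA_q\to\cB_q$, where $\cA_q:=E_1^{-2,q}$ is a sum of copies of the $\cO_F(h_i)$ and $\cB_q:=E_1^{-1,q}$ is a sum of copies of the $\cO_F(h-h_i)$. By convergence, $\varphi_1$ is injective, $\varphi_2$ is surjective, and there is an exact sequence
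$$
0\lra\cQ\lra\cE\lra\cK\lra0,\qquad \cQ:=\coker(\varphi_1),\quad\cK:=\ker(\varphi_2).
$$

We claim that it splits. Let $\cL$ and $\cM$ be any of the six sheaves $\cO_F(h_i)$, $\cO_F(h-h_i)$. The coefficients of $\cM\otimes\cL^\vee$ are at least $-1$, so $\Ext^j(\cL,\cM)=0$ for $j>0$. From $0\to\cA_1\to\cB_1\to\cQ\to0$ we get $\Ext^j(\cL,\cQ)=0$ for $j>0$. From $0\to\cK\to\cA_2\to\cB_2\to0$ we then get the exact sequence
$$
0=\Ext^1(\cA_2,\cQ)\lra\Ext^1(\cK,\cQ)\lra\Ext^2(\cB_2,\cQ)=0,
$$
which proves the claim.

Since $\cE$ is indecomposable, it is isomorphic to $\cQ$ or to $\cK$. In the first case we are done. In the second case $0\to\cB_2^\vee(h)\to\cA_2^\vee(h)\to\cE^\vee(h)\to0$ is exact and has the form \eqref{seqRes}.
\end{proof}

Let $\cE$ be a bundle of rank $2$ with a resolution \eqref{seqRes}. Then $\cE$ is globally generated. Moreover $\cE(-h)$ and $\cE(-2h)$ are acyclic, because the same twists of the other two terms are. In particular $\cE$ is initialized. Put $a:=a_1+a_2+a_3$, so that $b_1+b_2+b_3=a+2$. Comparing Chern characters in degrees $1$ and $2$ we find, for $\{i,j,l\}=\{1,2,3\}$,
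\begin{equation}\label{Chern}
\alpha_i=a+2-a_i-b_i,\qquad \alpha_1+\alpha_2+\alpha_3=a+4,\qquad \beta_i=\alpha_j\alpha_l-b_i.
\end{equation}
We will also use the vanishing
\begin{equation}\label{noHom}
\Hom\big(\cO_F(h_i),\cO_F(h-h_i)\big)=0.
\end{equation}

\begin{proposition}\label{pBound}
Let $\cE$ be an indecomposable aCM bundle of rank $2$ with a resolution \eqref{seqRes}. Then $h^0\big(\cE^\vee(h)\big)=4-2a$ and, up to permutations, one of the following holds:
\begin{enumerate}
\item $a=1$ and $\alpha=(1,2,2)$;
\item $a=2$, $\cE$ is Ulrich, and $\alpha$ is $(2,2,2)$ or $(1,2,3)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $h^3\big(\cO_F(h_i-3h)\big)=4$, $h^3\big(\cO_F(-h_i-2h)\big)=2$ and $h^2\big(\cE(-3h)\big)=0$. So Sequence \eqref{seqRes} twisted by $\cO_F(-3h)$ gives
$$
h^0\big(\cE^\vee(h)\big)=h^3\big(\cE(-3h)\big)=2(a+2)-4a=4-2a.
$$
In particular $a\le2$.

Next we show that $a_i+b_i\ge1$ for each $i$. Suppose for instance that $a_3=b_3=0$. By \eqref{noHom}, $\varphi$ is the direct sum of two maps
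$$
\cO_F(h_1)^{\oplus a_1}\lra\cO_F(h_1+h_3)^{\oplus b_2},\qquad \cO_F(h_2)^{\oplus a_2}\lra\cO_F(h_2+h_3)^{\oplus b_1},
$$
whose entries are linear forms in $z_0,z_1$. Thus $\cE\cong(\pi_3^*\cG_1)(h_1)\oplus(\pi_3^*\cG_2)(h_2)$ for some coherent sheaves $\cG_1,\cG_2$ on $\p1$. These are torsion--free because $\cE$ is, hence they are sums of invertible sheaves. So $\cE$ decomposes, a contradiction. By \eqref{Chern} we conclude that
\begin{equation}\label{upper}
\alpha_i\le a+1\le3,\qquad i=1,2,3.
\end{equation}
Since the $\alpha_i$ add up to $a+4$, this excludes $a=0$, and for $a=1$ it leaves only the permutations of $(1,2,2)$.

Let $a=2$. Then $\cE(-3h)$ is acyclic as well, so $\cE$ is Ulrich by Lemma \ref{lUlrich}. The bundle $\cE':=\cE^\vee(2h)$ is indecomposable and aCM, and $\cE'(-h)$, $\cE'(-2h)$ are acyclic by duality. The bundle $(\cE')^\vee(h)=\cE(-h)$ has no sections, so it has no resolution of the form \eqref{seqRes}. By Proposition \ref{pResolution}, $\cE'$ has one. Inequality \eqref{upper} for $\cE'$ reads $4-\alpha_i\le3$. So the $\alpha_i$ lie between $1$ and $3$ and add up to $6$, which gives the two triples in the statement.
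\end{proof}

\section{The proof of Theorem A}\label{sA}
It remains to describe the zero loci. We do so first for the bundles of Proposition \ref{pBound} and then for their twisted duals.

\begin{lemma}\label{lCurves}
Let $\cE$ be as in Proposition \ref{pBound} and let $C$ be the zero scheme of a general section. According as $\alpha$ is $(1,2,2)$, $(2,2,2)$ or $(1,2,3)$, the scheme $C$ is a rational normal curve of degree $5$, an elliptic normal curve of degree $8$ or a rational normal curve of degree $7$.
\end{lemma}
\begin{proof}
By \eqref{Chern}, $hc_2=\alpha_1\alpha_2+\alpha_1\alpha_3+\alpha_2\alpha_3-(a+2)$, which is $5$, $8$ or $7$ respectively. Since $\cE$ is globally generated and $k$ has characteristic $0$, $C$ is a smooth curve of this degree. In the three cases $\cO_F(-c_1)$ is aCM, so Sequence \eqref{seqDual} gives $H^1\big(\cI_C(th)\big)=0$ for all $t$. Hence $C$ is connected and linearly normal. Finally $\cE^\vee$ is acyclic, because $\cE(-2h)$ is. So the genus of $C$ is
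$$
h^1(\cO_C)=h^2(\cI_C)=h^3\big(\cO_F(-c_1)\big),
$$
which is $1$ for $c_1=2h$ and $0$ in the other two cases.
\end{proof}

\begin{lemma}\label{lDual}
Let $\cE$ be as in Proposition \ref{pBound} with $a=1$, and put $\cG:=\cE^\vee(h)$. Up to permutations, $\cE$ has $\alpha=(2,2,1)$ and $\beta=(2,1,2)$, we have $c_1(\cG)=h_3$, and in suitable coordinates there is an exact sequence
\begin{equation}\label{seqG}
0\lra\cO_F(-h_2)\xrightarrow{(y_0,\,y_1,\,z_1)}\cO_F^{\oplus2}\oplus\cO_F(h_3-h_2)\lra\cG\lra0.
\end{equation}
The zero scheme of every non--zero section of $\cG$ is a line of multidegree $(1,0,0)$.
\end{lemma}
\begin{proof}
We may assume $a_1=1$. Then $b_1=0$, since by \eqref{noHom} the sheaf $\cO_F(h-h_1)^{\oplus b_1}$ is a direct summand of $\cE$. Thus $\alpha_1=2$, and we may assume $\alpha=(2,2,1)$. Now \eqref{Chern} gives $(b_1,b_2,b_3)=(0,1,2)$ and $\beta=(2,1,2)$.

We have $c_1(\cG)=h_3$ and $\cG\cong\cE(-h_1-h_2)$. Twisting \eqref{seqRes} accordingly gives a sequence with the terms of \eqref{seqG}. The first two entries of its left map are linearly independent and the third is non--zero, since otherwise an invertible sheaf would split off from $\cG$. So we can call the entries $y_0,y_1,z_1$.

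The sections of $\cG$ are those of $\cO_F^{\oplus2}$. After a change of basis, a given non--zero section is the image of $(1,0,0)$. Its zero scheme is defined by $(1,0,0)\wedge(y_0,y_1,z_1)=0$, so it is the line $y_1=z_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $h^0(\cE^\vee)\ne0$, then Proposition \ref{pLower} applies. Assume $h^0(\cE^\vee)=0$. By duality $H^3\big(\cE(-2h)\big)=H^3\big(\cE(-h)\big)=0$. As $\cE$ is initialized and aCM, $\cE(-h)$ and $\cE(-2h)$ are acyclic, and Proposition \ref{pResolution} leaves two possibilities.

If $\cE$ has a resolution \eqref{seqRes}, we conclude by Proposition \ref{pBound} and Lemma \ref{lCurves}. If $\cE^\vee(h)$ has one, then Proposition \ref{pBound} applied to $\cE^\vee(h)$ gives $4-2a=h^0(\cE)>0$, so $a=1$. By Lemma \ref{lDual}, $c_1(\cE)=h_3$ up to permutations, and the non--zero sections of $\cE$ vanish on lines.
\end{proof}

This proof also shows that every indecomposable initialized aCM bundle of rank $2$ is as described in the table of Theorem B, apart from the value of $\beta$ in the last two rows.

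\section{The cases associated with lines}\label{sLines}
In this section we construct the bundles in the first three rows of the table.

\begin{proposition}\label{pLines}
Up to permutations, every line $L\subseteq F$ is the zero scheme of a section of an indecomposable initialized aCM bundle of rank $2$ with $c_1=0$, and of one with $c_1=h_3$. There is also such a bundle with $\alpha=(1,2,2)$.
\end{proposition}
\begin{proof}
We may assume that $L$ has multidegree $(1,0,0)$, so that it is given by $y_1=z_1=0$ in suitable coordinates. Define $\cG$ by Sequence \eqref{seqG}, and $\cE$ by
$$
0\lra\cO_F(-h_2-h_3)\xrightarrow{(y_0z_0,\,y_1,\,z_1)}\cO_F\oplus\cO_F(-h_3)\oplus\cO_F(-h_2)\lra\cE\lra0.
$$
The two left maps vanish nowhere. So $\cE$ and $\cG$ are bundles of rank $2$, with first Chern classes $0$ and $h_3$. In both of them the image of $(1,0,0)$ has zero scheme $L$, and both are initialized by Sequence \eqref{seqKoszul}. If either one decomposed, $L$ would be the intersection of two non--zero effective divisors whose classes add up to $0$ or to $h_3$, which is impossible.

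The invertible sheaves in the resolution of $\cE$ are aCM, so $H^1\big(\cE(th)\big)=0$ for all $t$. Since $\cE\cong\cE^\vee$, duality gives the same for $H^2$, and $\cE$ is aCM. The cokernel of $(y_0,y_1)\colon\cO_F(-h_2)\to\cO_F^{\oplus2}$ is $\cO_F(h_2)$, so there is an exact sequence
$$
0\lra\cO_F(h_3-h_2)\lra\cG\lra\cO_F(h_2)\lra0.
$$
Its outer terms are aCM, hence so is $\cG$.

Finally, $\cG^\vee(h)\cong\cG(h_1+h_2)$ is indecomposable and aCM, with $\alpha=(2,2,1)$. It is initialized because the corresponding twist of \eqref{seqG} has the form \eqref{seqRes}.
\end{proof}

\section{The Ulrich cases}\label{sUlrich}
In this section $C\subseteq F$ is an elliptic normal curve of degree $8$ or a rational normal curve of degree $7$, and $\beta$ is its multidegree. In both cases $H^0\big(\cO_F(h)\big)\to H^0\big(\cO_C(h)\big)$ is an isomorphism and $H^1\big(\cO_C(h)\big)=0$. Thus $\cI_C(h)$ is acyclic.

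\begin{lemma}\label{lMultidegree}
Up to permutations, $\beta$ is $(2,2,4)$ or $(2,3,3)$ if $C$ is elliptic, and $(4,1,2)$, $(3,3,1)$ or $(3,2,2)$ if $C$ is rational. If $C$ is rational and $c=h_1+2h_2+3h_3$, then $\omega_C\cong\cO_C(c-2h)$ if and only if $\beta$ is $(4,1,2)$ or $(3,3,1)$, with the entries in this order.
\end{lemma}
\begin{proof}
For $i\ne j$ the sheaves $\cI_C(h_i)$ and $\cI_C(h_i+h_j)$ embed in $\cI_C(h)$, so they have no sections. Hence $h^0\big(\cO_C(h_i)\big)\ge2$ and $h^0\big(\cO_C(h_i+h_j)\big)\ge4$. In the elliptic case this gives $\beta_i\ge2$. In the rational case it gives $\beta_i\ge1$ and $\beta_i+\beta_j\ge3$. The lists follow from $\beta_1+\beta_2+\beta_3=\deg(C)$. Since $c-2h=h_3-h_1$, the last condition means $\beta_1-\beta_3=2$.
\end{proof}

\begin{proposition}\label{pConverse}
Assume either that $C$ is elliptic and $c=2h$, or that $C$ is rational, $\beta$ is $(4,1,2)$ or $(3,3,1)$, and $c=h_1+2h_2+3h_3$. Then $C$ is the zero scheme of a section of a unique bundle $\cE$ of rank $2$ with $c_1=c$, and $\cE$ is Ulrich. It decomposes if and only if $C$ is a complete intersection as in assertions (2) and (3) of Theorem B.
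\end{proposition}
\begin{proof}
We have $\omega_C\cong\cO_C(c-2h)$ and $\cO_F(-c)$ is aCM, so $\cE$ exists and is unique by Theorem \ref{tSerre}. By duality, the hypothesis of Lemma \ref{lUlrich} amounts to the acyclicity of $\cE^\vee(h)$, $\cE^\vee$ and $\cE(-h)$. We check these in turn.

The sheaves $\cO_F(h-c)$ and $\cI_C(h)$ are acyclic, hence so is $\cE^\vee(h)$ by Sequence \eqref{seqDual}.

If $C$ is rational, then $\cO_F(-c)$ and $\cI_C$ are acyclic, hence so is $\cE^\vee$. If $C$ is elliptic, Sequence \eqref{seqDual} gives $H^0(\cE^\vee)=H^1(\cE^\vee)=0$. The other two groups vanish by duality, because $\cE^\vee\cong\cE(-2h)$.

By Sequence \eqref{seqKoszul}, $\cE(-h)$ has the same cohomology as $\cI_C(c-h)$. In the elliptic case this sheaf is $\cI_C(h)$, which is acyclic. In the rational case $c-h=h_2+2h_3$ has degree $5$ on $C$. So it has six independent sections and no higher cohomology, both on $F$ and on $C$, and it suffices to show that no divisor in $\vert h_2+2h_3\vert$ contains $C$. One of $\beta_2,\beta_3$ equals $1$, so $(\pi_2,\pi_3)$ embeds $C$ in $\p1\times\p1$. The preimage in $F$ of the image curve is a prime divisor $S$ of class $\beta_3h_2+\beta_2h_3$, that is $2h_2+h_3$ or $h_2+3h_3$. A divisor in $\vert h_2+2h_3\vert$ is a pull--back from $\p1\times\p1$, so if it contained $C$ it would contain $S$. But $h_2+2h_3-S$ is not effective.

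Thus $\cE$ is Ulrich. If $\cE\cong\cO_F(D_1)\oplus\cO_F(D_2)$, then $C$ is the complete intersection of divisors of classes $D_1$ and $D_2$. We have $D_1+D_2=c$, and by Lemma \ref{lUlrich} each $D_i$ has coefficients $0,1,2$ in some order. For $c=2h$ the only solution up to permutations is $\{2h_1+h_3,\,2h_2+h_3\}$, with $\beta=(2,2,4)$. For $c=h_1+2h_2+3h_3$ the only solution is $\{h_1+2h_3,\,2h_2+h_3\}$, with $\beta=(4,1,2)$. Conversely, if $C$ is such a complete intersection, then $\cE\cong\cO_F(D_1)\oplus\cO_F(D_2)$ by uniqueness.
\end{proof}

\begin{proposition}\label{pExistence}
Each of the four pairs $(\alpha,\beta)$ in the last two rows of the table of Theorem B is attained by an indecomposable Ulrich bundle of rank $2$.
\end{proposition}
\begin{proof}
We start with $\beta=(2,2,4)$ and $\beta=(4,1,2)$. Let $\cM:=\cO_F(2h_2+h_3)$, and let $\cL$ be $\cO_F(2h_1+h_3)$ or $\cO_F(h_1+2h_3)$ respectively. Then $h^1(\cL\otimes\cM^\vee)$ is $3$ or $4$, so there is a non--split extension
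$$
0\lra\cL\lra\cE\lra\cM\lra0.
$$
The bundle $\cE$ has the required Chern classes and satisfies the hypothesis of Lemma \ref{lUlrich}. If it decomposed, one of its summands would map non--trivially to $\cM$. The coefficients of both sheaves add up to $3$, so this map would be an isomorphism and the extension would split.

For $\beta=(2,3,3)$, let $\cE$ be the cokernel of the map
$$
\cO_F(h_2)\oplus\cO_F(h_3)\lra\cO_F(h_2+h_3)^{\oplus2}\oplus\cO_F(h_1+h_2)\oplus\cO_F(h_1+h_3)
$$
with columns $(z_0,z_1,x_0,0)$ and $(y_0,y_1,0,x_1)$. Neither column vanishes anywhere, and they could be proportional only where $x_0=x_1=0$. So $\cE$ is a bundle of rank $2$ with a resolution \eqref{seqRes}, and \eqref{Chern} gives $\alpha=(2,2,2)$ and $\beta=(2,3,3)$. The twists $\cE(-h)$ and $\cE(-2h)$ are acyclic, and by duality so is $\cE(-3h)\cong\cE^\vee(-h)$. Hence $\cE$ is Ulrich. If it decomposed, $\beta$ would be a permutation of $(2,2,4)$, as in the previous proof.

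For $\beta=(3,3,1)$, consider the map $\p1\to F$ given by
$$
t\longmapsto\big((t:1+t^2+t^3),\ (1:t^3),\ (1:t)\big).
$$
Four of its Segre coordinates are $t,t^2,t^4,t^5$. Modulo these, the other four are $1+t^3$, $t^3$, $t^3+t^6$ and $t^6+t^7$. So the coordinates form a basis of the polynomials of degree at most $7$, and the image is a rational normal curve of multidegree $(3,3,1)$. Proposition \ref{pConverse} provides an Ulrich bundle, which is indecomposable because $\beta\ne(4,1,2)$.
\end{proof}

\begin{remark}\label{r322}
In the same way one checks that the image of $t\mapsto\big((1:t^3),(1:t^2),(t:1+t^2)\big)$ is a rational normal curve of degree $7$ and multidegree $(3,2,2)$. By adjunction and Lemma \ref{lMultidegree}, it is not the zero scheme of a section of any bundle of rank $2$ for which $\alpha$ is a permutation of $(1,2,3)$. The existence of such curves was observed in Remark 7.1 of \cite{CFM}.
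\end{remark}

\begin{proof}[Proof of Theorem B]
By Section \ref{sA}, every indecomposable initialized aCM bundle of rank $2$ is as in the table, apart from the value of $\beta$ in the last two rows. That value is given by Lemma \ref{lMultidegree}, applied to the zero locus of a general section, and adjunction. All the entries of the table occur by Propositions \ref{pLines} and \ref{pExistence}. Assertion (1) is part of Proposition \ref{pLines}. Assertions (2) and (3) follow from Lemma \ref{lMultidegree} and Proposition \ref{pConverse}.
\end{proof}

\end{document}
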